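\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\rk}{rank}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title[Line bundles of extremal degree]{Branched covers and the maximal rank conjecture for line bundles of extremal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wang's theorem that a general line bundle of extremal degree on a general curve is projectively normal. We attach rational curves to a branched cover of the line, distinguish products of sections by their poles, and open the nodes. All cases, including genus $10$, come from one construction.
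\end{abstract}

\maketitle

\section{Introduction}

The number of hypersurfaces of degree $k$ containing a curve $C$, embedded by a complete linear series $|L|$, is determined by the rank of the multiplication map
\[
\mu^k_L:\Sym^kH^0(C,L)\longrightarrow H^0(C,L^k).
\]
We work over $\mathbb{C}$. The expected value of this rank is given by the following statement, which is now a theorem of Larson \cite{La}.

\begin{conjecture}[Maximal rank conjecture]
For a general $g^r_d$ $(L,V)$ with $r\ge3$ on a general curve, each map $\Sym^kV\to H^0(L^k)$ is injective or surjective.
\end{conjecture}

Write $g$ for the genus of $C$, and put
\[
d=\deg L,\qquad r=h^0(L)-1,\qquad i=h^1(L),\qquad \Cliff(L)=d-2r.
\]
We call $L$ \emph{projectively normal} if it is very ample and every $\mu^k_L$ is surjective. By a theorem of Green and Lazarsfeld \cite{GL}, this holds for all very ample $L$ with $\Cliff(L)<\Cliff(C)$. Following \cite{W}, a line bundle with $r\ge3$ has \emph{extremal degree} if it lies on the boundary $\Cliff(L)=\Cliff(C)$.

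A general curve of genus $g=2l$ or $2l+1$ has Clifford index $g-l-1$, while Riemann--Roch gives $\Cliff(L)=g-r-i$. So on such a curve extremal degree means
\begin{equation}\label{extremal}
r+i=l+1 .
\end{equation}
Our aim is a simple proof of the main theorem of \cite{W}.

\begin{theorem}[Wang]\label{main}
Suppose that $g\ge10$ is even or $g\ge13$ is odd. On a general curve of genus $g$, a general line bundle of extremal degree is projectively normal. In particular it satisfies the maximal rank conjecture.
\end{theorem}

Only $i=0,1,2$ occur. Wang quotes Ballico and Ellia \cite{BE} for $i=0$. For $i=1,2$ he uses higher order obstruction maps, limit linear series and Brill--Noether theory with a fixed or moving ramification point, with a separate argument in genus $10$.

Several other proofs are available. For $i=2$ the surjectivity of $\mu^2_L$ goes back to Voisin \cite[\S4]{V}. Ballico and Fontanari \cite{BF} obtained projective normality in a range which contains that of Theorem \ref{main} (see the account in \cite{Ba}); see also \cite{W2}. The conjecture for $k=2$ was proved by Ballico \cite{Ba}, by Jensen and Payne \cite{JP} with tropical independence on a chain of loops, by Liu, Osserman, Teixidor i Bigas and Zhang \cite{LOTZ} with limit linear series on a chain of elliptic curves, and by Larson \cite[\S4]{La}.

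Closest to our argument is the induction on $r$ used in \cite{BF}, \cite{Ba} and \cite[\S4]{La}, where a curve in a hyperplane is joined to a curve transverse to it. Counting the quadrics through such a union is easy. The work lies in showing that the union is a limit of smooth curves in the correct component of the Hilbert scheme. Our count in Lemma \ref{attach} is an intrinsic form of theirs. The simplification is that we deform a map $f$ to $\PP^1$ in place of an embedding, and define the line bundle by the formula
\[
L=\omega(E)\otimes f^*\OO(-1),
\]
where $E$ is a divisor lying over $2-i$ points. The map is smoothed by the local equation $w^2=z^2-t$, and the formula forces $h^1(L)\ge i$ on every fibre. Hence all sections extend as soon as $h^1(L)=i$ on the special fibre. No normal bundles, obstruction calculations or limit linear series are needed, and the construction gives the following.

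\begin{theorem}\label{exist}
Let $i\in\{0,1,2\}$, $r\ge3$ and $2r-3\le g-2i\le\binom r2$. There are a smooth curve of genus $g$ and a line bundle $L$ on it with $h^0(L)=r+1$ and $h^1(L)=i$ such that $\mu^2_L$ is surjective.
\end{theorem}

One example is enough for Theorem \ref{main}, because for $i\le2$ the pairs $(C,L)$ form an irreducible family.

We construct nodal examples in Section 2 and smooth them in Section 3, which proves Theorem \ref{exist}. Theorem \ref{main} is deduced in Section 4. The deduction uses two classical facts, whose proofs are recalled in Section 5. None of the results on maximal rank or projective normality mentioned above is used.

\section{Line bundles on nodal covers of the line}

Fix $i\in\{0,1,2\}$. A \emph{marked cover} $(X,f,E)$ consists of
\begin{itemize}
\item a connected projective curve $X$ with at worst nodes;
\item a finite map $f:X\to\PP^1$, unramified on both branches at each node;
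\item a reduced divisor $E$ of smooth points of $X$ such that $f(E)$ consists of $2-i$ points (so $E=0$ if $i=2$).
\end{itemize}
Its line bundle is $L=\omega_X(E)\otimes f^*\OO(-1)$. The linear forms on $\PP^1$ vanishing on $f(E)$ form a space of dimension $i$. Pulling them back and applying Serre duality, we get
\begin{equation}\label{lower}
h^1(L)=h^0\bigl(f^*\OO(1)(-E)\bigr)\ge i
\end{equation}
for every marked cover. We call the cover \emph{good} if
\[
h^1(L)=i\qquad\text{and}\qquad \rk\mu^2_L\ge\chi(L^2).
\]
It has \emph{type} $(g,r)$ if $X$ has arithmetic genus $g$ and $h^0(L)=r+1$.

\begin{lemma}\label{start}
There is a good cover of type $(1+2i,2)$.
\end{lemma}

\begin{proof}
For $i=0,1$, let $X$ be a smooth plane curve of degree $3+i$, let $f$ be the projection from a point off $X$, and let $E$ be the union of $2-i$ reduced fibres. Since $\omega_X=\OO_X(i)$, we have $L=\OO_X(1)$ and $h^1(L)=h^0(\OO_X(i-1))=i$.

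For $i=2$, let $X$ be the normalization of the quintic $xyz^3=x^5+y^5$, whose only singularity is one node, and let $f$ be the projection from the node. If $N$ is the preimage of the node, then $\omega_X=\OO_X(2)(-N)$ and $f^*\OO(1)=\OO_X(1)(-N)$, so again $L=\OO_X(1)$. As $f$ has degree $3$ and $X$ has genus $5$, Clifford's theorem gives $h^1(L)=h^0(f^*\OO(1))=2$.

In each case $X$ has genus $1+2i$ and $L$ has degree $3+i$. Thus $h^0(L)=3$ and $\chi(L^2)=6$. The plane curve lies on no conic, so $\rk\mu^2_L=6$.
\end{proof}

\begin{lemma}\label{attach}
If there is a good cover of type $(g,r)$ and $3\le m\le r+1$, then there is a good cover of type $(g+m-1,r+1)$.
\end{lemma}

\begin{proof}
Let $(X,f,E)$ be the given cover. Choose smooth points $p_1,\dots,p_m$ of $X$, outside $E$ and the ramification of $f$, which have distinct images in $\mathbb{C}^*\subset\PP^1$ and impose independent conditions on $H^0(L)$. This can be done one point at a time. Indeed, since $m\le h^0(L)$, some nonzero section vanishes at the points already chosen; it is nonzero at infinitely many points, and the other requirements exclude only finitely many. Put $\Gamma=p_1+\dots+p_m$.

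Let $R$ be a projective line with coordinate $u$, and choose $q_j\in R$ with $q_j^{m-2}=f(p_j)$. Form the nodal curve $X'=X\cup R$ by identifying each $p_j$ with $q_j$, and extend $f$ to $f':X'\to\PP^1$ by $u\mapsto u^{m-2}$ on $R$. Then $(X',f',E)$ is a marked cover of genus $g+m-1$. Since $\omega_{X'}|_X=\omega_X(\Gamma)$ and $\omega_{X'}|_R$ has degree $m-2$, its line bundle $L'$ satisfies
\[
L'|_X=L(\Gamma),\qquad L'|_R\cong\OO_R .
\]
Restriction to $R$ gives $0\to L\to L'\to\OO_R\to0$, and hence
\[
0\to H^0(L)\to H^0(L')\to H^0(\OO_R)\to H^1(L)\to H^1(L')\to0 .
\]
By \eqref{lower}, $h^1(L')\ge i=h^1(L)$, so $H^1(L)\to H^1(L')$ is an isomorphism. Therefore $h^1(L')=i$ and
\[
H^0(L')=H^0(L)\oplus\mathbb{C}\sigma,\qquad \sigma|_R=1 .
\]

On $X$, regard $\sigma$ as a meromorphic section of $L$. It has a simple pole at every $p_j$, because as a section of $L(\Gamma)$ it does not vanish there. Choose $s_j\in H^0(L)$ which is nonzero at $p_j$ and zero at the other points of $\Gamma$. The image of $\mu^2_{L'}$, restricted to $X$, contains the following meromorphic sections of $L^2$:
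\begin{enumerate}
\item the elements of the image of $\mu^2_L$, which have no poles;
\item for $1\le j\le m$, the product $\sigma s_j$, whose only pole is a simple one at $p_j$;
\item the square $\sigma^2$, which has double poles.
\end{enumerate}
The poles show that the $m+1$ sections in (2) and (3) are linearly independent modulo (1). The degree of the line bundle has increased by $m$ and the genus by $m-1$, so
\[
\rk\mu^2_{L'}\ \ge\ \rk\mu^2_L+m+1\ \ge\ \chi(L^2)+2m-(m-1)\ =\ \chi(L'^2).\qedhere
\]
\end{proof}

\section{An explicit smoothing}

We now replace each node by two simple ramification points, in the classical way.

\begin{prop}\label{smooth}
If there is a good cover of type $(g,r)$, then there is one whose curve is smooth.
\end{prop}

\begin{proof}
Let $(X,f,E)$ be good. Since $f$ is a local isomorphism on both branches, each node has a neighbourhood of the form $\{w^2=z^2,\ |z|<1\}$, where $z$ is a local coordinate on $\PP^1$ and $f(z,w)=z$. Take these neighbourhoods small, disjoint from each other and from $E$. Let $X^\circ$ be the complement in $X$ of their closed parts $|z|\le\frac12$, and let $\Delta=\{|t|<\frac14\}$. For each node, glue the surface
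\[
\{(z,w,t)\ :\ w^2=z^2-t,\ |z|<1,\ t\in\Delta\}
\]
to $X^\circ\times\Delta$ over $\frac12<|z|<1$, sending the point $(z,\pm z,t)$ of $X^\circ\times\Delta$ to $(z,\pm z\sqrt{1-t/z^2},t)$.

The result is a proper flat analytic family $\mathcal X\to\Delta$ with $X_0=X$, whose other fibres are smooth connected curves of genus $g$. The gluing preserves $z$, so $f$ extends to $F:\mathcal X\to\PP^1$. Each $(X_t,F|_{X_t},E)$ is a marked cover, and its line bundle $L_t$ is the restriction of
\[
\mathcal L=\omega_{\mathcal X/\Delta}(E\times\Delta)\otimes F^*\OO(-1).
\]

For small $t$, semicontinuity gives $h^1(L_t)\le i$, and \eqref{lower} gives equality. Thus $h^0(L_t)=r+1$ is constant. By Grauert's theorem \cite[Chapter 10, \S5]{GR}, this implies that a basis of $H^0(L_0)$ extends, after shrinking $\Delta$, to sections of $\mathcal L$. Products of these sections which are linearly independent on $X_0$ remain so on nearby fibres. Hence, for small $t$,
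\[
\rk\mu^2_{L_t}\ge\rk\mu^2_{L_0}\ge\chi(L_0^2)=\chi(L_t^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Good covers of type $(g,r)$ exist whenever $r\ge2$ and $2r-3\le g-2i\le\binom r2$. For $r=2$ this is Lemma \ref{start}. In passing from $r$ to $r+1$, Lemma \ref{attach} allows us to raise the genus by any integer from $2$ to $r$, so we obtain every value of $g-2i$ from $2r-1$ to $\binom r2+r=\binom{r+1}2$.

By Proposition \ref{smooth} the curve may be taken smooth. For $r\ge3$ we have $\deg L=g+r-i\ge g+1$, so $h^0(L^2)=\chi(L^2)\le\rk\mu^2_L$. Thus $\mu^2_L$ is surjective.
\end{proof}

For example, a $g^4_{12}$ in genus $10$ is reached from the quintic by taking $m=3$ and then $m=4$. The successive ranks of $\mu^2$ are $6$, $10$ and $15$.

\section{Proof of the main theorem}

Let $g=2l$ with $l\ge5$, or $g=2l+1$ with $l\ge6$, and consider line bundles of extremal degree on a general curve of genus $g$. The Brill--Noether theorem \cite[Chapter V]{ACGH} says that $(r+1)i\le g$. By \eqref{extremal} the two factors have sum $l+2$, and $r+1\ge4$. If $i\ge3$, their product would be at least $3(l-1)>2l+1$. So $i\le2$.

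Fix $i\in\{0,1,2\}$, and with it $r=l+1-i$ and $d=g+r-i$.
\begin{enumerate}
\item If $g$ is even, then $r\ge4$ and $g-2i=2r-2\le\binom r2$.
\item If $g$ is odd, then $r\ge5$ and $g-2i=2r-1\le\binom r2$.
\end{enumerate}
In both cases Theorem \ref{exist} applies.

Let $\mathcal P$ be the reduced locus, in the universal Picard variety over $\mathcal M_g$, of pairs $(C,L)$ with $\deg L=d$ and $h^1(L)=i$. As usual, we regard these spaces as stacks or work on local universal families. By Lemma \ref{irreducible} below, $\mathcal P$ is irreducible. The dimensions $h^0(L)=r+1$ and $h^0(L^2)=2d+1-g$ are constant on $\mathcal P$, so $\mu^2$ is a map of vector bundles. The locus $Z$ where it is not surjective is therefore closed, and $Z\ne\mathcal P$ by Theorem \ref{exist}.

It follows that $\dim Z<\dim\mathcal P$, so $Z$ contains no component of the fibre of $\mathcal P$ over a general $C\in\mathcal M_g$. Thus $\mu^2_L$ is surjective for a general $L$ in each component of this fibre, and for every $L$ if the fibre is finite. By Lemma \ref{higher} below, such an $L$ is projectively normal. This proves Theorem \ref{main}.\qed

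\section{Two classical facts}

The first fact is a consequence of the theorem of L\"uroth, Clebsch and Hurwitz: the simply branched connected covers of $\PP^1$ of given degree and genus form an irreducible family, and hence $\mathcal M_g$ is irreducible (see \cite{F}). The parameter count is standard; compare \cite{AC}.

\begin{lemma}\label{irreducible}
Let $g\ge2$ and $i\le2$. The locus $\mathcal P$ of pairs $(C,L)$ of genus $g$ and degree $d$ with $h^1(L)=i$ is irreducible or empty.
\end{lemma}

\begin{proof}
Pass to $A=\omega_C\otimes L^{-1}$, which has degree $e=2g-2-d$ and $h^0(A)=i$. For $i=0$, $\mathcal P$ is open in the universal Picard variety. For $i=1$, it is the image of an open subset of the universal $e$-th symmetric product. Both spaces are irreducible.

Let $i=2$. Locally, $\mathcal P$ is cut out in the universal Picard variety by the entries of a matrix of size $h^0(A)\times h^1(A)$. So each of its components has dimension at least
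\[
4g-3-2(g-e+1)=2g+2e-5 .
\]
Consider the pairs for which $|A|$ has a base divisor of degree $b$, and its moving part defines a cover with $n$ distinct branch points. There are finitely many covers of given degree with given branch points, so these pairs depend on at most $n-3+b$ parameters. By Riemann--Hurwitz, $n\le2g-2+2(e-b)$. Hence $n-3+b<2g+2e-5$ unless $b=0$ and the cover is simply branched. The simply branched covers of degree $e$ with $h^0(f^*\OO(1))=2$ thus have dense image in $\mathcal P$, and they form an open subset of an irreducible family.
\end{proof}

The second fact follows from \cite[(4.e.1)]{Gr}, which is how it is obtained in \cite{W}. We give the usual direct argument, by Castelnuovo's base point free pencil trick.

\begin{lemma}\label{higher}
Let $L$ be a line bundle on a smooth curve $C$ with $h^0(L)=r+1\ge4$ and $h^1(L)\le2$. If $\mu^2_L$ is surjective, then $L$ is projectively normal.
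\end{lemma}

\begin{proof}
We have $\deg L\ge g+1$, so $L^2$ is very ample. Its sections are quadratic polynomials in those of $L$, so $L$ is very ample too.

Let $D$ be a sum of $r-1$ general points of $C\subset\PP^r$. By the general position theorem \cite[p.~109]{ACGH}, they span a $\PP^{r-2}$ which meets $C$ exactly in $D$. In other words, $D$ imposes independent conditions on $H^0(L)$, and $|L(-D)|$ is a base point free pencil. For $k\ge2$ the pencil gives an exact sequence
\[
0\to L^{k-1}(D)\to H^0(L(-D))\otimes L^k\to L^{k+1}(-D)\to0 .
\]
Since $D$ is general and $h^1(L^{k-1})\le2\le\deg D$, we have $H^1(L^{k-1}(D))=0$. So the image of
\[
H^0(L)\otimes H^0(L^k)\longrightarrow H^0(L^{k+1})
\]
contains $H^0(L^{k+1}(-D))$. The image also maps onto $H^0(L^{k+1}|_D)$, because it contains the $(k+1)$-st powers of the sections of $L$ which are nonzero at exactly one point of $D$. Hence this map is surjective for all $k\ge2$, and by induction every $\mu^k_L$ is surjective.
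\end{proof}

\end{document}
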